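\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\Q{\mathbf Q}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\Om{\widetilde\Omega}
\newcommand\D{\mathfrak D}
\newcommand\Lag{\mathsf L}
\newcommand\one{\mathbf 1}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

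\begin{document}

\title[The Thoma cone out of equilibrium]{Markov dynamics on the Thoma cone out of equilibrium: determinantal correlations and pathwise uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski constructed a two-parameter family of Feller processes on the Thoma cone and showed that, in equilibrium, these are determinantal processes with infinitely many particles.

We describe the same processes started from an arbitrary point of the cone, for all admissible parameters $z,z'$. We prove that: (1) the space-time correlations are determinantal, with an explicit kernel; (2) the process is the pathwise unique strong solution of an infinite system of stochastic equations with logarithmic interaction, supplemented by one equation for the total mass, without which uniqueness fails; (3) solutions driven by the same noise are monotone in the initial point and in $zz'$, and for fixed parameters their mean $\ell^1$ distance decays at the optimal rate $e^{-t}$.
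\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin by recalling the process and by defining the kernel and the equations that describe it. The results are Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}. They are followed by an outline of the method and a discussion of earlier work.

\subsection{Preliminaries: the process on the Thoma cone}

The \emph{Thoma cone} $\Om$ is the set of triples $\om=(\al,\be,\de)$ such that
$$
\al_1\ge\al_2\ge\dots\ge0,\qquad \be_1\ge\be_2\ge\dots\ge0,\qquad
\ga:=\de-\sum\al_i-\sum\be_i\ge0,
$$
with the product topology. We write $|\om|=\de$. For $i\ge1$ put
$$
y_i=\al_i,\qquad y_{-i}=\be_i,\qquad x_i=\al_i,\qquad x_{-i}=-\be_i.
$$
The nonzero numbers $x_i$, $i\in I:=\Z\setminus\{0\}$, form a particle configuration on $\R^*=\R\setminus\{0\}$. The algebra $\Sym$ of symmetric functions is realized on $\Om$ through the \emph{Thoma measure} $\nu_\om$:
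$$
p_k(\om)=\int x^{k-1}\nu_\om(dx),\qquad
\nu_\om=\sum_{i\in I}y_i\Delta_{x_i}+\ga\Delta_0.
$$
Here $p_k$ are the power sums and $\Delta_x$ is the unit mass at $x$.

Throughout, the complex parameters $z,z'$ obey the following condition.

\begin{condition}\label{cond}
$c_k:=(z+k)(z'+k)>0$ for every $k\in\Z$.
\end{condition}

We set $\si=z+z'$ and $c=zz'$. Borodin and Olshanski \cite[Theorem 1.2]{BO13} proved that the infinite-variate Laguerre operator $\D$ (see \eqref{Dp} below), defined on the span of the functions $e^{-r|\om|}F(\om)$ with $r>0$ and $F\in\Sym$, generates a Feller semigroup $T(t)$ on $\Om$. The corresponding process $X=X^{(z,z')}$ has a unique stationary distribution $M$, the \emph{z-measure}. They also proved \cite[Theorem 1.3]{BO13} that if $X_0$ has law $M$, then the particles form a time-dependent determinantal process.

\subsection{The kernel and the stochastic equations}

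Let $\Z'=\Z+\frac12$ and $\vt=(z-z')/2$, and let $W_{\kappa,\vt}$ be the Whittaker function. For $a\in\Z'$ define
\begin{equation}\label{w}
w_a(x)=\begin{cases}
\dfrac{x^{-1/2}\,W_{a+\si/2,\vt}(x)}{\sqrt{\Gamma(z+a+\frac12)\Gamma(z'+a+\frac12)}},&x>0,\\[4mm]
\dfrac{(-1)^{a+1/2}\,|x|^{-1/2}\,W_{-a-\si/2,\vt}(|x|)}{\sqrt{\Gamma(-z-a+\frac12)\Gamma(-z'-a+\frac12)}},&x<0.
\end{cases}
\end{equation}
For a Young diagram $\la$ with Schur function $S_\la$, put
$$
[\la]=\prod_{(i,j)\in\la}c_{j-i},\qquad \xi_\la=S_\la/\sqrt{[\la]}.
$$
Let $(p|q)$ denote the hook $(p+1,1^q)$. We define
\begin{equation}\label{K0}
K_0(x,\tau;y,\tau')=\begin{cases}
\sum\limits_{a<0}e^{a(\tau-\tau')}w_a(x)w_a(y),&\text{$\tau>\tau'$, or $\tau=\tau'$ and $x>0$},\\[3mm]
-\sum\limits_{a>0}e^{a(\tau-\tau')}w_a(x)w_a(y),&\text{otherwise},
\end{cases}
\end{equation}
and, for $\om\in\Om$,
\begin{multline}\label{K}
K_\om(x,\tau;y,\tau')=K_0(x,\tau;y,\tau')\\
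+\sum_{p,q\ge0}(-1)^q\,\xi_{(p|q)}(\om)\,e^{-(q+\frac12)\tau-(p+\frac12)\tau'}\,
w_{-q-\frac12}(x)\,w_{p+\frac12}(y).
\end{multline}
The dependence on $\om$ is explicit, because (see \cite[I.3]{Ma})
$$
\sum_{p,q\ge0}(-1)^qS_{(p|q)}(\om)u^pv^q=\frac{H_\om(u)/H_\om(v)-1}{u-v},\qquad
H_\om(u)=e^{\ga u}\prod_{i\ge1}\frac{1+\be_iu}{1-\al_iu}.
$$

Next we introduce the equations. For distinct $i,j\in I$ set
$$
d_{ij}=y_i-\sgn(ij)\,y_j,\qquad \phi_{ij}=\frac{2y_j}{d_{ij}},\qquad
v_i=\si\sgn(i)-1-y_i+\sum_{j\ne i}\phi_{ij},
$$
and consider the system
\begin{align}
dy_i&=\sqrt{2y_i}\,dB_i+v_i\,dt,\qquad i\in I,\label{sde}\\
d\de&=\sum_{i\in I}\sqrt{2y_i}\,dB_i+(c-\de)\,dt.\label{mass}
\end{align}
For example, the equation for $\al_i$ reads
$$
d\al_i=\sqrt{2\al_i}\,dB_i+\Big(z+z'-1-\al_i+\sum_{j\ne i}\frac{2\al_j}{\al_i-\al_j}
+\sum_j\frac{2\be_j}{\al_i+\be_j}\Big)dt.
$$
Let $\Om^\circ\subset\Om$ be the set on which $\ga=0$ and both sequences $\al$, $\be$ are strictly decreasing.

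\begin{definition}
Let $B_i$, $i\in I$, be independent Brownian motions relative to some filtration. A \emph{solution} is a continuous adapted process in $\Om$ such that, almost surely, it lies in $\Om^\circ$ for almost every $t$, each sum $\sum_j|\phi_{ij}|$ is integrable over bounded time intervals, and \eqref{sde}--\eqref{mass} hold.
\end{definition}

The initial point is deterministic and otherwise unrestricted. It may have multiple particles, no particles at all, or $\ga>0$.

\subsection{Main results}

The correlation kernel is simplest after the deterministic change of variables
\begin{equation}\label{Z}
Z_\tau=\frac{X_t}{1-e^{-t}},\qquad \tau=\log(e^t-1)\in\R,\qquad t>0.
\end{equation}

\begin{theorem}\label{thmA}
Let $X$ start from an arbitrary point $\om\in\Om$. Then its particles form a time-dependent determinantal process. The space-time correlation functions of $Z$ with respect to Lebesgue measure on $\R^*$ are
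$$
\rho_k(x_1,\tau_1;\dots;x_k,\tau_k)=\det\big[\sgn(x_i)\,K_\om(x_i,\tau_i;x_j,\tau_j)\big]_{i,j=1}^k.
$$
For fixed times, the series \eqref{K0} and \eqref{K} converge locally uniformly on $\R^*\times\R^*$.
\end{theorem}

If $\om=0$ is the vertex of the cone, then $Z$ is the equilibrium process (Proposition \ref{propZ}). So this case recovers \cite[Theorem 1.3]{BO13}, and $K_0$ is a form of the extended Whittaker kernel of \cite{BO06}.

\begin{theorem}\label{thmB}
For every initial point $\om\in\Om$, the system \eqref{sde}--\eqref{mass} has a strong solution, and pathwise uniqueness holds. The solution has the law of $X^{(z,z')}$ started from $\om$. Almost surely, for all $t>0$, one has $\ga(t)=0$ and the particles on $\R^*$ are pairwise distinct.
\end{theorem}

Equation \eqref{mass} cannot be omitted. Indeed, \eqref{sde} does not involve $c$, and Condition \ref{cond} persists when $c$ is increased with $\si$ fixed. Thus, from every initial point, \eqref{sde} alone has a continuum of solutions with distinct laws. The next theorem shows that these solutions are ordered.

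\begin{theorem}\label{thmC}
Let $X$ and $\bar X$ be solutions driven by the same Brownian motions, with parameters $(\si,c)$ and $(\si,\bar c)$, where $c\le\bar c$. Then, for $t>0$,
$$
\E\sum_{i\in I}\big(y_i(t)-\bar y_i(t)\big)^+\le
e^{-t}\Big(\sum_{i\in I}\big(y_i(0)-\bar y_i(0)\big)^++\big(\ga(0)-\bar\ga(0)\big)^+\Big).
$$
\end{theorem}

For $c=\bar c$ it follows that the metric $\sum|y_i-\bar y_i|+|\ga-\bar\ga|$ is contracted in mean by the factor $e^{-t}$. This is optimal: by \eqref{mass}, equality holds when $\bar X_0=0$. Starting both processes from the vertex, we also see that the z-measures with fixed $z+z'$ are stochastically increasing in $zz'$, jointly in all the coordinates $\al_i,\be_i$.

\subsection{Method}

The Laguerre symmetric functions identify $L^2(\Om,M)$ with a fermionic Fock space. We show that linear statistics of the particles act there by quadratic operators, and that the density of $Z_\tau$ is a decomposable vector. Theorem \ref{thmA} then reduces to an identity for finite determinants. No scaling limit of discrete kernels is needed.

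The difficulty in Theorem \ref{thmC} lies at the origin, where the particles accumulate. Mass enters the system there at rate $c$ and is passed on to the larger particles. The interaction only dissipates the $\ell^1$ distance between two solutions, but a new discrepancy might enter from the origin together with the mass. We show that if discrepancies of both signs entered at once, the total dissipation would be infinite. Equation \eqref{mass} then excludes any inflow of positive discrepancy.

\subsection{Comments}

That $X$ is a diffusion was announced by Olshanski \cite{O10}. For the related diffusions on the Thoma simplex \cite{BO09}, Korotkikh obtained the transition density \cite{K18}, and showed by Dirichlet forms that $\ga$ vanishes at all positive times \cite{K24}. The latter paper proposes an expression for the generator in the coordinates $\al_i,\be_i$ and leaves its study open. Theorem \ref{thmB} gives such a description on the cone.

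Non-equilibrium determinantal formulas are known for other infinite systems: see Katori--Tanemura \cite{KT} and Assiotis--Li \cite{AL1} for Dyson's model, and Mirsajjadi \cite{Mi} for a limit of Brownian motion on $GL_N(\mathbb C)$. Strong solutions of Dyson-type systems, within suitable classes of configurations, were obtained by Tsai \cite{Ts}, by Osada--Tanemura \cite{OT}, and in \cite{AL1}.

Closest to Theorem \ref{thmB} are two papers on other processes built from Markov intertwiners. Assiotis--Mirsajjadi \cite{AM} derived equations for particles accumulating at the origin and discovered that they do not determine the process. Assiotis--Li \cite{AL2} restored uniqueness \emph{in law} by passing to martingale problems for entire functions. Here the uniqueness is pathwise, holds from every point, and requires one additional scalar equation. We know of no earlier proof of any of the three theorems.

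Several ideas are borrowed. The action of $\mathfrak{sl}_2$ on the infinite wedge was applied to z-measures on partitions by Okounkov \cite{Ok}, and its use for their dynamics was suggested in \cite{BO06}. The link between the Giambelli formula and determinantal processes is from \cite{BOS}, and our finite determinant identity is of Eynard--Mehta type \cite{EM}. The $\ell^1$ method for finite non-colliding systems is used in \cite{GM}. The cancellation of opposite discrepancies is familiar from Liggett's coupling of exclusion processes \cite{Li}.

\subsection{Organization of the paper}

Section \ref{s2} computes the law of $Z_\tau$, and Section \ref{s3} collects properties of the functions $w_a$. Theorem \ref{thmA} is proved in Section \ref{s4}. In Section \ref{s5} we show that $X$ is a solution, and in Section \ref{s6} we prove Theorems \ref{thmC} and \ref{thmB}. Section \ref{s7} determines when particles can reach the origin.

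\section{The semigroup in the Laguerre basis}\label{s2}

\subsection{The Laguerre operator}

Define operators on $\Sym$ by
$$
\mathcal ES_\la=|\la|S_\la,\qquad LS_\la=\sum_{(i,j)}c_{j-i}\,S_{\la\setminus(i,j)},
$$
where the sum is over the removable boxes of $\la$. We use the following facts from \cite[Sections 4--5]{O12} and \cite[Sections 6, 8, 9]{BO13}.

\begin{itemize}
\item[(A)] $\D=L-\mathcal E$ on $\Sym$. For $z=N\in\Z_{>0}$ and $z'=N+b-1$, this operator descends to the $N$-variate Laguerre operator
$$
\sum_ix_i\partial_i^2+\sum_i\Big(b-x_i+\sum_{j\ne i}\frac{2x_i}{x_i-x_j}\Big)\partial_i.
$$
\item[(B)] The normalized Laguerre symmetric functions $\Lag_\la:=e^{-L}\xi_\la$ form an orthonormal basis of $L^2(\Om,M)$, and $\D\Lag_\la=-|\la|\Lag_\la$.
\item[(C)] On functions of $x=|\om|$ the generator reduces to $x\partial^2+(c-x)\partial$, so $|X_t|$ is the one-dimensional Laguerre diffusion. Under $M$, the variable $|\om|$ has the gamma distribution with parameter $c$.
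\end{itemize}

In terms of the power sums,
\begin{multline}\label{Dp}
\D=\sum_{k,l\ge1}kl\,p_{k+l-1}\frac{\partial^2}{\partial p_k\partial p_l}+(c-p_1)\frac\partial{\partial p_1}\\
+\sum_{k\ge2}k\Big(\si p_{k-1}-p_k+\sum_{i=1}^{k-2}p_ip_{k-1-i}\Big)\frac\partial{\partial p_k}.
\end{multline}
Indeed, direct differentiation shows that the right-hand side descends to the $N$-variate operator in (A), and both sides are polynomial in $(z,z')$.

Every $F\in\Sym$ is bounded by a polynomial in $|\om|$. By (C), $|X_t|$ has a finite exponential moment, and its moments are locally bounded in $t$.

\begin{lemma}\label{moments}
Let $m$ be a signed measure on $\Om$ with $\int e^{\eps|\om|}\,d|m|<\infty$ for some $\eps>0$. If $m$ annihilates $\Sym$, then $m=0$.
\end{lemma}

\begin{proof}
For $F\in\Sym$, the function $r\mapsto\int e^{-r|\om|}F\,dm$ is analytic for $\operatorname{Re}r>-\eps$, and its Taylor series at $0$ vanishes. The functions $e^{-r|\om|}F$ with $r>0$ span a dense subspace of $C_0(\Om)$.
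\end{proof}

\begin{proposition}\label{mart}
For $F\in\Sym$, the process $F(X_t)-\int_0^t\D F(X_s)\,ds$ is a martingale, and $T(t)F=e^{t\D}F$. The paths of $X$ are continuous.
\end{proposition}

\begin{proof}
Apply Dynkin's formula to $e^{-r|\om|}F$ and let $r\to0$, using the moment bounds. This proves the first claim. The second follows because $\D$ preserves the finite-dimensional space of elements of degree at most $\deg F$.

Since $\D$ has second order, $\D(F-F(\om))^4$ vanishes at $\om$. Taylor's formula for $e^{t\D}$ therefore gives $\E_\om(F(X_t)-F(\om))^4\le Ct^2(1+|\om|)^C$ for $t\le1$. By Kolmogorov's criterion, the c\`adl\`ag process $F(X_t)$ is continuous. As the $p_k$ separate points, $X$ is continuous.
\end{proof}

\subsection{The change of variables}

We have $0\le S_\la(\om)\le|\om|^{|\la|}$. Also $[\la]^{1/|\la|}\to\infty$ as $|\la|\to\infty$, because $\inf c_k>0$, $c_k\to\infty$ as $|k|\to\infty$, and each diagonal of $\la$ has at most $\sqrt{|\la|}$ boxes. Hence
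\begin{equation}\label{entire}
\sum_\la\xi_\la(\om)\,r^{|\la|}<\infty\qquad\text{for all }r>0.
\end{equation}

\begin{proposition}\label{propZ}
Let $X_0=\om$. Then $Z$ is a Markov process with semigroup $T$, and the law of $Z_\tau$ is $\Xi_\tau M$, where
$$
\Xi_\tau=\sum_\la e^{-\tau|\la|}\xi_\la(\om)\,\Lag_\la\in L^2(\Om,M).
$$
\end{proposition}

\begin{proof}
We have $(r^{\mathcal E}F)(\om)=F(r\om)$ and $r^{\mathcal E}Lr^{-\mathcal E}=r^{-1}L$. By (B),
$$
e^{t\D}=e^{-L}e^{-t\mathcal E}e^L=e^{(e^t-1)L}e^{-t\mathcal E}.
$$
Note that $Z_\tau=e^{t-\tau}X_t$ and $e^{t'}-e^t=e^{\tau'}-e^\tau$. So the transition operator of $Z$ from $\tau$ to $\tau'$ acts on $\Sym$ as
$$
e^{(\tau-t)\mathcal E}e^{(t'-t)\D}e^{(t'-\tau')\mathcal E}
=e^{(e^{\tau'-\tau}-1)L}e^{-(\tau'-\tau)\mathcal E}=e^{(\tau'-\tau)\D}.
$$
Likewise $e^{t\D}e^{(t-\tau)\mathcal E}=e^{-\tau\mathcal E}e^L$, whence $\E\,\Lag_\la(Z_\tau)=e^{-\tau|\la|}\xi_\la(\om)$. Both claims now follow from \eqref{entire} and Lemma \ref{moments}.
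\end{proof}

\section{Whittaker functions}\label{s3}

Put $b_k=\sqrt{c_k}$. By Condition \ref{cond}, $\vt$ is either purely imaginary or lies in $(-\frac12,\frac12)$, and the gamma products in \eqref{w} are positive. Thus the $w_a$ are real, square integrable, and exponentially small at infinity. The relations \cite[Section 13.15]{DLMF}
\begin{gather*}
xW_{\kappa,\vt}=W_{\kappa+1,\vt}+2\kappa W_{\kappa,\vt}+\big((\kappa-\tfrac12)^2-\vt^2\big)W_{\kappa-1,\vt},\\
xW'_{\kappa,\vt}=(\tfrac x2-\kappa)W_{\kappa,\vt}-W_{\kappa+1,\vt}
\end{gather*}
and Whittaker's equation give, on both half-lines,
\begin{gather}
xw_a=b_{a+\frac12}w_{a+1}+(2a+\si)w_a+b_{a-\frac12}w_{a-1},\label{rec}\\
(xw_a^2)'=q_{a-\frac12}-q_{a+\frac12},\qquad q_k:=b_k\,w_{k-\frac12}w_{k+\frac12},\label{tel}\\
(xw_a')'=\big(\tfrac x4-a-\tfrac\si2+\tfrac{\vt^2}x\big)w_a.\label{ode}
\end{gather}

The next statement is familiar from the Kirillov model for $SL(2,\R)$. We verify it in our normalization.

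\begin{proposition}\label{onb}
The functions $w_a$, $a\in\Z'$, form an orthonormal basis of $L^2(\R)$. Moreover,
\begin{equation}\label{q0}
\int_0^\infty q_0\,dx=\frac{(z-z')\sin\pi z\,\sin\pi z'}{\pi\sin\pi(z-z')}>0,
\end{equation}
where the case $z=z'$ is understood by continuity.
\end{proposition}

\begin{proof}
By continuity we may assume $\vt\ne0$. We use the integral \cite[7.611]{GR}
\begin{multline*}
\int_0^\infty W_{\kappa,\vt}W_{\kappa',\vt}\frac{dx}x=\frac\pi{(\kappa-\kappa')\sin2\pi\vt}\\
\times\Big[\frac1{\Gamma(\frac12-\kappa+\vt)\Gamma(\frac12-\kappa'-\vt)}
-\frac1{\Gamma(\frac12-\kappa-\vt)\Gamma(\frac12-\kappa'+\vt)}\Big].
\end{multline*}
Let $\kappa=a+\frac\si2$, $G_\pm=\Gamma(\frac12+\kappa\pm\vt)$, and $C_\pm=\cos\pi(\kappa\pm\vt)$, and let primes refer to $a'$. Set $Y=\pi(\kappa-\kappa')\sin(2\pi\vt)\sqrt{G_+G_-G'_+G'_-}$. By the reflection formula,
\begin{align*}
Y\int_0^\infty w_aw_{a'}&=G_-G'_+C_-C'_+-G_+G'_-C_+C'_-,\\
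Y\int_{-\infty}^0w_aw_{a'}&=-(-1)^{a-a'}(G_-G'_+-G_+G'_-)\sqrt{C_+C_-C'_+C'_-}.
\end{align*}
For $a\ne a'$ these cancel, since $C'_\pm=(-1)^{a-a'}C_\pm$ and $C_+C_-=\sin\pi z\sin\pi z'>0$. To find the norm, drop the factor $(-1)^{a-a'}$ and let $\kappa'\to\kappa$ through real values. The result is
$$
\lim_{\kappa'\to\kappa}\frac{C_-C'_+-C_+C'_-}{\pi(\kappa-\kappa')\sin2\pi\vt}
=\lim_{\kappa'\to\kappa}\frac{\sin\pi(\kappa-\kappa')}{\pi(\kappa-\kappa')}=1.
$$
The formula for $\int_0^\infty w_aw_{a'}$ with $a=\frac12$, $a'=-\frac12$ gives \eqref{q0}.

If $f$ is orthogonal to all $w_a$, then by \eqref{rec} all moments of $fw_{1/2}$ vanish. This function has a finite exponential moment, so it is zero. Since $w_{1/2}\ne0$ almost everywhere, $f=0$.
\end{proof}

Fix once and for all a smooth nondecreasing function $\chi$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$.

\begin{proposition}\label{decay}
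Let $\eps>0$. The integral $\int_\eps^\infty w_a^2$ as $a\to-\infty$, and the integral $\int_{-\infty}^{-\eps}w_a^2$ as $a\to+\infty$, decay faster than any power of $|a|$.
\end{proposition}

\begin{proof}
Put $h(x)=\chi(x/\eps)$, multiply \eqref{ode} by $h^2w_a$, and integrate over $x>0$:
$$
\int x\big((hw_a)'\big)^2+\int\big(\tfrac x4-a-\tfrac\si2+\tfrac{\vt^2}x\big)h^2w_a^2=\int x(h')^2w_a^2.
$$
Hence $\int_\eps^\infty w_a^2\le C_\eps|a|^{-1}\int_{\eps/2}^\infty w_a^2$ for large negative $a$, and this bound can be iterated. The other half-line is treated in the same way.
\end{proof}

By \eqref{ode}, the maximum of $|w_a|$ on a compact interval in $\R^*$ is at most $C(1+|a|)$ times its $L^2$ norm on that interval. Together with Proposition \ref{decay} and \eqref{entire}, this proves the convergence claim of Theorem \ref{thmA}.

\section{Determinantal structure}\label{s4}

\subsection{Linear statistics}

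Write $\langle F\rangle=\int F\,dM$ and
$$
N_f(\om)=\int\frac{f(x)}x\,\nu_\om(dx).
$$
Thus $N_{x^k}=p_k$. By a \emph{test function} we mean a bounded Borel function with compact support in $\R^*$. For such a function, $N_f=\sum_i\sgn(i)f(x_i)$ and $|N_f|\le C|\om|$.

Associate with a diagram $\la$ the monomial $w_{\la_1-\frac12}\wedge w_{\la_2-\frac32}\wedge\cdots$. A matrix $A$ indexed by $\Z'$ acts on these monomials by the Leibniz rule. After the formal constant $\sum_{a<0}A_{aa}$ is subtracted, we get a matrix $\widehat A$ indexed by diagrams. Each entry of $\widehat A$ is a finite signed sum of entries of $A$, and $\widehat A_{\varnothing\varnothing}=0$. If $A$ and $A'$ have finitely many nonzero diagonals, then $[\widehat A,\widehat{A'}]-\widehat{[A,A']}$ is a scalar \cite[Lecture 4]{KR}. We identify a function $f$ with its matrix $f_{ab}=\int fw_aw_b\,dx$.

\begin{proposition}\label{quad}
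Let $f$ be a test function or $x^k$ with $k\ge1$. Multiplication by $N_f$ has the matrix $\widehat f+\langle N_f\rangle$ in the basis $\{\Lag_\la\}$.
\end{proposition}

\begin{proof}
Let $\mathsf uw_a=b_{a+1/2}w_{a+1}$ and $\mathsf dw_a=b_{a-1/2}w_{a-1}$. In the basis $\{\xi_\la\}$, the operator $L$ has the matrix $\widehat{\mathsf d}$, and multiplication by $p_k$ has the matrix $\widehat{\mathsf u^k}$, by the Murnaghan--Nakayama rule. We have $[\mathsf d,\mathsf u]w_a=(2a+\si)w_a$ and $[\mathsf d,[\mathsf d,\mathsf u]]=2\mathsf d$. So, by \eqref{rec},
$$
e^{\operatorname{ad}\mathsf d}\mathsf u=\mathsf u+[\mathsf d,\mathsf u]+\mathsf d=x,\qquad
e^{\operatorname{ad}\mathsf d}\mathsf u^k=x^k,
$$
and both exponential series terminate. The matrix of $p_k$ in the basis $\{\Lag_\la\}$ is that of $e^Lp_ke^{-L}$ in the basis $\{\xi_\la\}$. It therefore equals $\widehat{x^k}$ plus a scalar, and the $(\varnothing,\varnothing)$ entry shows that the scalar is $\langle p_k\rangle$.

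Put $\nu_M=\int\nu_\om\,M(d\om)$. We have shown that the signed measure
$$
\int\Lag_\la(\om)\Lag_\mu(\om)\,\nu_\om\,M(d\om)-\one_{\la=\mu}\,\nu_M
$$
has the same moments as the finite sum of measures $\pm xw_aw_b\,dx$ prescribed by the $(\la,\mu)$ entry of the map $A\mapsto\widehat A$. Both have finite exponential moments, so they coincide. It remains to integrate $f(x)/x$.
\end{proof}

\begin{proposition}\label{density}
The measure $\nu_M$ is absolutely continuous, with density
$$
\int_x^\infty q_0(y)\,dy=xK_0(x,\tau;x,\tau).
$$
In particular, $\langle N_f\rangle=\int f(x)K_0(x,\tau;x,\tau)\,dx$ for test functions $f$.
\end{proposition}

\begin{proof}
By \eqref{Dp}, $\D(p_1p_k)=p_1\D p_k+p_k\D p_1+2kp_k$. Since $\D$ is symmetric, integration gives $k\langle p_k\rangle=\langle(p_1-c)p_k\rangle$. Now $p_1-c=b_0\Lag_{(1)}$, so Proposition \ref{quad} yields $k\langle p_k\rangle=\int x^kq_0\,dx$. Because $\int_\R q_0=0$, this says that $\nu_M$ and $(\int_x^\infty q_0)\,dx$ have the same moments. Hence they are equal.

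For $x>0$, integrate \eqref{tel} over $(x,\infty)$ and sum over $a<0$. The sum telescopes by Proposition \ref{decay} and gives $x\sum_{a<0}w_a(x)^2=\int_x^\infty q_0$. For $x<0$, integrate over $(-\infty,x)$ and sum over $a>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Fix times $\tau_1\le\dots\le\tau_k$ and test functions $f_1,\dots,f_k$. By Proposition \ref{propZ},
\begin{equation}\label{moment}
\E\prod_iN_{f_i}(Z_{\tau_i})=
\big(\Xi_{\tau_1},\,N_{f_1}T(\tau_2-\tau_1)N_{f_2}\cdots T(\tau_k-\tau_{k-1})N_{f_k}1\big)_{L^2(M)}.
\end{equation}

\emph{Step 1: operators on $L^2(\R)$.} Let $P_\pm$ be the projections onto the spans of the $w_a$ with $\pm a>0$. Define $\mathsf a$ and $\mathsf C$ by
$$
\mathsf aw_a=aw_a,\qquad \mathsf CP_-=0,\qquad
\mathsf Cw_{p+\frac12}=\sum_{q\ge0}(-1)^q\xi_{(p|q)}(\om)\,w_{-q-\frac12}\quad(p\ge0).
$$
By \eqref{entire}, the matrix $\mathsf C_{ij}=e^{\tau_i\mathsf a}\mathsf Ce^{-\tau_j\mathsf a}$ has summable entries, so it is of trace class. Define bounded operators
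$$
\mathsf K_{ij}=e^{(\tau_i-\tau_j)\mathsf a}(P_--\one_{i<j})+\mathsf C_{ij}.
$$
For a test function $f$, the operators $f\one_{x>0}P_-$ and $f\one_{x<0}P_+$ are of trace class by Proposition \ref{decay}. Hence so is $P_+fP_-$.

\smallskip
\emph{Step 2: truncation.} Let $\mathcal H_d$ be the closed span of the $\Lag_\la$ such that $\la$ has at most $d$ diagonal boxes. The Frobenius coordinates identify $\mathcal H_d$ with $\bigoplus_{r\le d}\wedge^r(P_+L^2)\otimes\wedge^r(P_-L^2)$. In this standard picture (see \cite{CR}), the diagonal blocks of $f$ contribute to $\widehat f$ an operator of norm at most $2d\|f\|_\infty$ on $\mathcal H_d$. The off-diagonal blocks act by exterior multiplication by the square summable tensor $(f_{ab})_{a>0>b}$ and by its adjoint.

Since multiplication by $N_f$ is a closed operator, it follows that it maps $\mathcal H_d$ boundedly into $\mathcal H_{d+1}$. The semigroup preserves $\mathcal H_d$. Consequently, \eqref{moment} is the limit as $n\to\infty$ of the same expression with all operators compressed to the diagrams inside the $n\times n$ square.

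\smallskip
\emph{Step 3: a finite determinant.} These diagrams label the monomial basis of $\wedge^nV$, where $V=\operatorname{span}\{w_a:|a|<n\}$. In this step, all the operators of Step 1 and the functions $f_i$ are compressed to $V$. On $\wedge^nV$ we have
$$
T(t)=e^{-tn^2/2}\wedge^n(e^{-t\mathsf a}),\qquad
N_{f_i}=\frac d{d\eps}\Big|_{\eps=0}(1+\eps s_i)\wedge^n(1+\eps f_i),
$$
where $s_i=\langle N_{f_i}\rangle-\Tr f_iP_-$.

Put $\mathsf B=P_-+\mathsf C$, a projection onto $P_-V$. The operator $\wedge^n\mathsf B$ sends the monomial of $\la=(p_1,\dots,p_d|q_1,\dots,q_d)$ to $\det[\xi_{(p_i|q_j)}(\om)]$ times the monomial of $\varnothing$. Indeed, reordering the factors produces the sign $(-1)^{\sum q_j}$, which cancels the signs in $\mathsf C$. By the Giambelli formula \cite[I.3]{Ma}, this determinant equals $\xi_\la(\om)$.

Thus the compressed version of \eqref{moment} is the coefficient of $\eps_1\cdots\eps_k$ in
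$$
\prod_i(1+\eps_is_i)\cdot{\det}_{P_-V}(\mathsf BG),\qquad
G=(1+F_1)\cdots(1+F_k),\quad F_i=\eps_ie^{-\tau_i\mathsf a}f_ie^{\tau_i\mathsf a}.
$$
On $V^k$ consider the block matrices $F=\operatorname{diag}(F_i)$ and $U=[\one_{i<j}]$, and let $\mathsf e:V\to V^k$ be the diagonal embedding. Then $G-1=\mathsf e^*(1-FU)^{-1}F\mathsf e$ and $\det(1-FU)=1$. Therefore
\begin{align*}
{\det}_{P_-V}(\mathsf BG)&={\det}_V\big(1+\mathsf B(G-1)\big)={\det}_{V^k}\big(1-FU+F\mathsf e\mathsf B\mathsf e^*\big)\\
&={\det}_{V^k}\big[\one_{i=j}+\eps_if_i\mathsf K_{ij}\big].
\end{align*}
Expanding $\det=\exp\Tr\log$, we find that the desired coefficient is
\begin{equation}\label{cycles}
\sum_{\pi\in S_k}\sgn\pi\prod_{\text{cycles }(i_1\dots i_m)\text{ of }\pi}
\Tr\big(f_{i_1}\mathsf K_{i_1i_2}\cdots f_{i_m}\mathsf K_{i_mi_1}\big),
\end{equation}
with the convention that a cycle $(i)$ of length one contributes $\langle N_{f_i}\rangle+\Tr f_i\mathsf C_{ii}$.

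\smallskip
\emph{Step 4: removing the truncation.} In a cycle of length at least two, let $i$ be the largest index, $h$ its predecessor, and $j$ its successor. Each term of $\mathsf K_{hi}f_i\mathsf K_{ij}$ contains one of the trace class operators $\mathsf C_{hi}$, $\mathsf C_{ij}$, $P_+f_iP_-$. Hence the truncated version of this product converges in trace norm. The other factors are uniformly bounded and converge strongly together with their adjoints. The weights of cycles of length one also converge. So \eqref{moment} equals \eqref{cycles} with the operators acting on $L^2(\R)$.

\smallskip
\emph{Step 5: correlation functions.} Take $f_i=\sgn\cdot\one_{A_i}$, where $A_i$ is an interval with compact closure in $\R^*$. Then $N_{f_i}$ is the number $\#A_i$ of particles in $A_i$. The kernel $f_i(x)K_\om(x,\tau_i;y,\tau_j)$ is a series of rank one operators with summable norms. Since $P_++P_-=1$, it differs from $f_i\mathsf K_{ij}$, $i\ne j$, only when $\tau_i=\tau_j$. In that case $f_i\mathsf K_{ij}$ has the additional summand
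$$
f_i\one_{x<0}\quad(i>j),\qquad -f_i\one_{x>0}\quad(i<j).
$$
If the intervals attached to equal times are disjoint, these summands do not contribute to \eqref{cycles}. Using Proposition \ref{density} for the cycles of length one, we get
$$
\E\prod_i\#A_i(Z_{\tau_i})=\int_{A_1\times\dots\times A_k}\det\big[\sgn(x_i)K_\om(x_i,\tau_i;x_j,\tau_j)\big]\,dx_1\cdots dx_k.
$$

It remains to show that the correlation measures do not charge the diagonals. For $k=2$, $\tau_1=\tau_2$, and $A_1=A_2=A$, the additional summands contribute exactly $\E\,\#A$. Thus $\E[\#A(\#A-1)]$ is the integral of a locally bounded function over $A\times A$. Subdividing $A$ shows that there are almost surely no multiple particles. This completes the proof. \qed

\begin{corollary}\label{generic}
For every initial point and every $t>0$, almost surely $X_t\in\Om^\circ$.
\end{corollary}

\begin{proof}
By Proposition \ref{propZ} it suffices to check that $M(\Om^\circ)=1$. The measure $\nu_M$ has no atom at $0$, so $\ga=0$ almost surely. Multiple particles were excluded above. At equal times, $K_0$ is symmetric on each half-line, so the variance of $\#A$ does not exceed its mean. By \eqref{q0} and Proposition \ref{density}, the mean tends to infinity as $A$ exhausts either half-line. By Chebyshev's inequality, each half-line carries infinitely many particles.
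\end{proof}

\section{Derivation of the stochastic equations}\label{s5}

Let $f\in C^3(\R)$ with $f(0)=0$, and put $g(x)=(f'(x)-f'(0))/x$. Then $N_f(X_t)$ is a continuous semimartingale with drift
\begin{equation}\label{drift}
cf'(0)+\int(\si g-f')\,d\nu+\iint\frac{g(x)-g(y)}{x-y}\,\nu(dx)\nu(dy),\qquad\nu=\nu_{X_t},
\end{equation}
and for two such functions
\begin{equation}\label{bracket}
d\langle N_{f_1},N_{f_2}\rangle=2\Big(\int f_1'f_2'\,d\nu\Big)dt.
\end{equation}
For monomials this is \eqref{Dp} combined with Proposition \ref{mart}. In general, stop $X$ when $|X|$ reaches a level $r$ and approximate $f$ by polynomials in $C^3[-r,r]$.

If $f$ vanishes near $0$, then on $\Om^\circ$ the expression \eqref{drift} equals
\begin{equation}\label{drift2}
\sum_{i\in I}\big(f'(x_i)v_i+x_if''(x_i)\big).
\end{equation}
Indeed, $y_ig(x_i)=\sgn(i)f'(x_i)$. The diagonal part of the double integral is $\sum_i(x_if''(x_i)-f'(x_i))$, and the remaining part is $\sum_{i\ne j}f'(x_i)\phi_{ij}$. We also record the identity
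\begin{equation}\label{pair}
\phi_{ij}+\phi_{ji}=-2\sgn(ij).
\end{equation}

\begin{proposition}\label{exist}
For every initial point, $X$ is a solution of \eqref{sde}--\eqref{mass} with suitable Brownian motions. Almost surely, its particles on $\R^*$ are distinct at all times $t>0$.
\end{proposition}

\begin{proof}
By Corollary \ref{generic}, almost surely $X_t\in\Om^\circ$ for all rational $t>0$ and for almost all $t$.

\smallskip
\emph{Step 1: isolated particles.} Let $O_i\subset\Om$ be the open set where $x_i$ is nonzero and differs from all other $x_j$. Near any point of $O_i$ we have $y_i=N_f$, where $f$ is smooth, equals $x$ near $x_i$, and vanishes near $0$ and near the other particles. Localize \eqref{drift}--\eqref{drift2} by stopping times. We find that while $X$ stays in $O_i$, the coordinate $y_i$ is a semimartingale with drift $v_i$, and $d\langle y_i\rangle=d\langle y_i,\de\rangle=2y_i\,dt$. While $X$ stays in $O_i\cap O_j$, $i\ne j$, we have $d\langle y_i,y_j\rangle=0$.

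\smallskip
\emph{Step 2: absence of collisions.} This is McKean's classical argument. Fix $n$, $\eps>0$, and a rational $s>0$. Follow $X$ from time $s$ as long as $\al_n-\al_{n+1}>\eps$, $\de<1/\eps$, and $V:=\prod_{i<j\le n}(\al_i-\al_j)>0$. For $1\le i\le n$ we have $v_i=2\al_i\,\partial_i\log V+\varphi(\al_i)$, where
$$
\varphi(y)=\si+1-2n-y+\sum_{j>n}\frac{2\al_j}{y-\al_j}+\sum_j\frac{2\be_j}{y+\be_j}.
$$
On $[\al_n,\infty)$ we have $|\varphi'|\le1+2\eps^{-3}$. The polynomial $\sum\al_i\partial_i^2V$ vanishes, being antisymmetric and of lower degree than $V$. So the drift of $1/V$ is
$$
-\frac1V\sum_{i<j\le n}\frac{\varphi(\al_i)-\varphi(\al_j)}{\al_i-\al_j}\le\frac CV.
$$
Hence $e^{-Ct}/V$ is a positive local supermartingale, and $V$ cannot tend to $0$ during this time interval. By continuity of paths, a collision of positive particles at a time $t>0$ would contradict this for some $n$ and some rational $\eps$, $s$. Negative particles are treated in the same way.

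\smallskip
\emph{Step 3: the origin.} Let $h_\eps(y)=\int_0^y\chi(u/\eps)\,du$. By Steps 1 and 2, on any interval $[s,t]$ with $s>0$ the process $h_\eps(y_i)$ is a semimartingale with drift $h_\eps'(y_i)v_i+y_ih_\eps''(y_i)$. Let $\eps\to0$. The martingale parts converge in $L^2$, and $yh_\eps''(y)\to0$ boundedly. So $\int_s^th'_\eps(y_i)\sum_j\phi_{ij}\,du$ has a finite limit in probability.

We now use induction on $|i|$. The terms $\phi_{ij}$ with $ij>0$ and $|j|<|i|$ are integrable by \eqref{pair} and the induction hypothesis. All other terms are nonnegative, and $h'_\eps(y_i)\uparrow1$ at almost all times. By monotone convergence, first as $\eps\to0$ and then as $s\to0$, the sum $\sum_j|\phi_{ij}|$ is integrable on $[0,t]$, and
$$
y_i(t)=y_i(0)+\int_0^tv_i\,du+m_i(t)
$$
with continuous martingales $m_i$. Their brackets are $d\langle m_i,m_j\rangle=2y_i\one_{i=j}\,dt$ and $d\langle m_i,\de\rangle=2y_i\,dt$.

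By L\'evy's theorem, $B_i=\int(2y_i)^{-1/2}dm_i$ are independent Brownian motions, and \eqref{sde} holds. The drift of $\de=p_1$ is $c-\de$. Its martingale part differs from $\sum m_i$ by a martingale with bracket $2\int\ga\,dt=0$. This gives \eqref{mass}.
\end{proof}

\section{Comparison of solutions}\label{s6}

In this section $X$ and $\bar X$ are arbitrary solutions as in Theorem \ref{thmC}, and bars mark the quantities attached to $\bar X$. Fix $t_0>0$ and let $\Q=dt\otimes\mathbb P$, with $t\in(0,t_0]$. Pointwise relations are understood $\Q$-almost everywhere, so we may assume that both solutions lie in $\Om^\circ$. Constants may depend on $t_0$, the parameters, and the initial points. By \eqref{mass}, $\de$ is a Laguerre diffusion, so $\sup_{t\le t_0}\de(t)$ has all moments. For this reason all local martingales below are true martingales.

\subsection{The flux through a cut}

A \emph{cut} is a set $H=H(n,m)=\{1,\dots,n\}\cup\{-1,\dots,-m\}$ with $n,m\ge0$. Put
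$$
R_H=\de-\sum_{i\in H}y_i,\qquad \Phi_H=\sum_{i\in H,\ j\notin H}\phi_{ij}.
$$
For $i\in H$ and $j\notin H$, both $d_{ij}$ and $\phi_{ij}$ are positive. Sum \eqref{sde} over $H$, use \eqref{pair}, and subtract the result from \eqref{mass}. Since $c-(n-m)\si+(n-m)^2=c_{m-n}$, we get
\begin{equation}\label{R}
dR_H=(c_{m-n}-R_H-\Phi_H)\,dt+\sum_{j\notin H}\sqrt{2y_j}\,dB_j.
\end{equation}

\begin{proposition}\label{flux}
{\rm(i)} $\int\Phi_H\,d\Q\le\de(0)+c_{m-n}t_0$.

{\rm(ii)} Almost surely, $\ga(t)=0$ for all $t>0$, and $R_H\to0$ locally uniformly on $(0,\infty)$ as $n,m\to\infty$.

{\rm(iii)} For $0<s<t$, $\int_s^t\Phi_{H(n,n)}\,du\to c(t-s)$ in probability as $n\to\infty$.
\end{proposition}

\begin{proof}
Claim (i) follows by taking expectations in \eqref{R}. For $H=H(n,n)$, the bracket of the martingale in \eqref{R} tends to $2\int\ga\,dt=0$. So, along a subsequence, this martingale almost surely tends to $0$ locally uniformly. As $R_H\downarrow\ga$, we obtain $\ga(t)\le\ga(s)+c(t-s)$ for all $s<t$. Letting $s\uparrow t$ through zeros of $\ga$ gives $\ga(t)=0$. Dini's theorem completes the proof of (ii), and (iii) then follows from \eqref{R}.
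\end{proof}

\subsection{The difference of two solutions}

Let $u_i=y_i-\bar y_i$, $\mathcal P=\{i:u_i>0\}$, and $\mathcal N=I\setminus\mathcal P$. We have
\begin{equation}\label{J}
J_{ij}:=\phi_{ij}-\bar\phi_{ij}=\frac{2(u_j\bar y_i-u_i\bar y_j)}{d_{ij}\bar d_{ij}}=-J_{ji},\qquad d_{ij}\bar d_{ij}>0.
\end{equation}
In particular, $J_{ij}>0$ for $i\in\mathcal N$ and $j\in\mathcal P$. Define the \emph{dissipation}
$$
D=\sum_{i\in\mathcal N,\ j\in\mathcal P}J_{ij},
$$
and let $D_H$ be the same sum restricted to $i,j\in H$. Further, put
\begin{gather*}
U^\pm=\sum_iu_i^\pm,\qquad U_H^\pm=\sum_{j\notin H}u_j^\pm,\\
\Psi_H^+=\sum_{i\in H\cap\mathcal P,\ j\notin H}J_{ij},\qquad
\Psi_H^-=-\sum_{i\in H\cap\mathcal N,\ j\notin H}J_{ij}.
\end{gather*}
Note that $U_H^\pm\le R_H+\bar R_H$ and $|\Psi_H^\pm|\le\Phi_H+\bar\Phi_H$.

\begin{proposition}\label{balance}
We have $\int D\,d\Q<\infty$. There are bounded progressively measurable processes $A^\pm$, with $A^+-A^-=c-\bar c$, such that for $t>0$
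\begin{align}
dU^\pm&=(A^\pm-U^\pm-D)\,dt+dm^\pm,\label{U}\\
dU_H^\pm&=\big(A^\pm-U_H^\pm-(D-D_H)-\Psi_H^\pm\big)\,dt+dm_H^\pm.\label{UH}
\end{align}
Here $m^\pm$ and $m_H^\pm$ are continuous martingales on $[0,t_0]$, and $d\langle m_H^\pm\rangle\le2U_H^\pm\,dt$.
\end{proposition}

\begin{proof}
Since $d\langle u_i\rangle=2(\sqrt{y_i}-\sqrt{\bar y_i})^2dt\le2|u_i|\,dt$, the local time of $u_i$ at $0$ vanishes \cite[IX.3]{RY}. So $du_i^+=\one_{i\in\mathcal P}\,du_i$ and $du_i^-=-\one_{i\in\mathcal N}\,du_i$. By the antisymmetry of $J$,
\begin{equation}\label{head}
d\sum_{i\in H}u_i^\pm=\Big(\Psi_H^\pm-\sum_{i\in H}u_i^\pm-D_H\Big)dt+d(\text{martingale}).
\end{equation}
Take $H=H(n,n)$. By Proposition \ref{flux}(i), $\int D_H\,d\Q$ is bounded in $n$, so $D$ is integrable.

Let $n\to\infty$. On compact subintervals of $(0,t_0]$, all terms of \eqref{head} other than $\int\Psi_H^\pm\,dt$ converge uniformly in probability. Hence this term converges too. By Proposition \ref{flux}(iii), its limit is Lipschitz with constant $c+\bar c$. Denoting the derivative by $A^\pm$, we get \eqref{U}, and subtracting \eqref{head} gives \eqref{UH}. Finally, $U^+-U^-=\de-\bar\de$ for $t>0$, so \eqref{mass} implies $A^+-A^-=c-\bar c$.
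\end{proof}

\subsection{The inflow from the origin}

Our aim is to show that $A^+\le0$. Fix $\ell\ge1$. In the next two lemmas, $H=H(n,m)$ ranges over the cuts with $n,m\ge1$ and $|n-m|\le\ell$, and $H\to I$ means $n,m\to\infty$. The scale of a cut is measured by
$$
G_H=\min(\al_n-\al_{n+1},\ \be_m-\be_{m+1}).
$$

\begin{lemma}\label{est}
{\rm(i)} $G_H\Psi_H^\pm\le\big(4+\Phi_{H(n-1,m-1)}+\bar\Phi_H\big)U_H^\pm$.

{\rm(ii)} $G_H$ is a semimartingale with $d\langle G_H\rangle\le(2+2\Phi_H)G_H\,dt$. The expected total variation of its finite variation part on $[0,t_0]$ is at most a constant $C_\ell$.

{\rm(iii)} $2\min(U_H^+,U_H^-)\le R_H(D-D_H)$.
\end{lemma}

\begin{proof}
(i) By \eqref{J}, the $(i,j)$ term of $\Psi_H^\pm$ is at most
$$
\frac{2u_j^\pm\bar y_i}{d_{ij}\bar d_{ij}}\le u_j^\pm\,\frac{2+\bar\phi_{ij}}{d_{ij}}.
$$
Fix $j\notin H$. For $i\in H$ we have $d_{ij}\ge G_H$, so $\sum_{i\in H}G_H\bar\phi_{ij}/d_{ij}\le\bar\Phi_H$. In the sum $\sum_{i\in H}2G_H/d_{ij}$, the indices $n$ and $-m$ contribute at most $4$. For $0<i<n$ we have $2G_H/d_{ij}\le2\al_n/(\al_i-\al_n)=\phi_{in}$, and likewise $2G_H/d_{ij}\le\phi_{i,-m}$ for $-m<i<0$. These are distinct terms of $\Phi_{H(n-1,m-1)}$.

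(ii) The bracket of $\al_n-\al_{n+1}$ has density
$$
2(\al_n+\al_{n+1})=(2+2\phi_{n,n+1})(\al_n-\al_{n+1}),
$$
and similarly for the other gap. Each gap is a second difference of the processes $R_{H'}$ over neighboring cuts. By \eqref{R} and Proposition \ref{flux}(i), its drift is bounded in $L^1(\Q)$ uniformly in $H$. By Tanaka's formula, the finite variation part of $G_H$ consists of such a drift minus an increasing process. Since $G_H\ge0$, the expectation of the increasing process is at most $\de(0)$ plus the $L^1(\Q)$ norm of the drift.

(iii) For distinct $i,j\notin H$ we have $d_{ij}\bar d_{ij}\le R_H\bar R_H$. Summing \eqref{J} over $i\in\mathcal N\setminus H$ and $j\in\mathcal P\setminus H$ gives
$$
D-D_H\ge\frac2{R_H\bar R_H}\Big(U_H^+\sum_{i\in\mathcal N\setminus H}\bar y_i+U_H^-\sum_{j\in\mathcal P\setminus H}\bar y_j\Big).
$$
The two sums in the parentheses add up to $\bar R_H$.
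\end{proof}

\begin{lemma}\label{small}
Let $\theta>0$ and $\mathcal A=\{A^+>\theta\}$. Then $G_H/R_H\to0$ in $\Q$-measure on $\mathcal A$ as $H\to I$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$. Since $\int_0^\eps dx/x=\infty$, there are $\eta>0$ and a concave $C^2$ function $\psi$ on $[0,\infty)$ of Yamada--Watanabe type:
$$
\psi(x)=x\ \text{ on }[0,\eta],\qquad \psi'=0\ \text{ on }[\eps,\infty),\qquad |x\psi''(x)|\le\eps.
$$
Then $0\le\psi'\le1$ and $0\le\psi-x\psi'\le\eps$. Choose a sign and write $U=U_H^\pm$, $G=G_H$. For $\zeta>0$ put $x=U/(G+\zeta)$ and $V=(G+\zeta)\psi(x)$, so that $0\le V\le U$. It\^o's formula gives
$$
dV=\psi'(x)\,dU+\big(\psi(x)-x\psi'(x)\big)dG
+\frac{\psi''(x)}{2(G+\zeta)}\big(d\langle U\rangle-2x\,d\langle U,G\rangle+x^2d\langle G\rangle\big).
$$
By Proposition \ref{balance} and Lemma \ref{est}(ii), the last term is bounded in absolute value by
$$
|\psi''(x)|\big(2x+x^2(2+2\Phi_H)\big)dt\le\eps(4+2\Phi_H)\,dt.
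$$

Let $h$ be an elementary predictable process with values in $[0,1]$ that vanishes near $t=0$. Multiply the formula by $h$, integrate, take expectations, and substitute \eqref{UH}. By Proposition \ref{flux}(ii), $\E\int h\,dV\to0$ as $H\to I$, uniformly in $\zeta$. The integrals of $U$ and $D-D_H$ also tend to $0$. The $dG$ term and the second order term contribute at most $C_\ell\eps$. Let $\zeta\to0$ for fixed $H$, by dominated convergence. By Lemma \ref{est}(i),
$$
\psi'(U/G)\,\Psi_H^\pm\le\eps\big(4+\Phi_{H(n-1,m-1)}+\bar\Phi_H\big).
$$
Altogether,
\begin{equation}\label{key}
\limsup_{H\to I}\int h\,\psi'(U_H^\pm/G_H)\,A^\pm\,d\Q\le C_\ell\,\eps,
\end{equation}
with $C_\ell$ independent of $h$ and $\eps$. Since $A^\pm$ is bounded, approximation in $L^1(\Q)$ extends \eqref{key} to $h=\one_{\mathcal A}$.

On $\mathcal A$ we have $A^-\ge A^+>\theta$, because $c\le\bar c$. So, for both signs,
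$$
\limsup_{H\to I}\Q\big(\mathcal A\cap\{U_H^\pm\le\eta G_H\}\big)\le C_\ell\,\eps/\theta.
$$
On the rest of $\mathcal A$, Lemma \ref{est}(iii) gives $G_H/R_H\le(D-D_H)/(2\eta)$, and the right-hand side tends to $0$ in $L^1(\Q)$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{inflow}
$A^+\le0$ almost everywhere.
\end{proposition}

\begin{proof}
Let $N>\ell$. The indices of the $2N$ largest numbers $y_i$, with ties broken in favor of $\al$, form a random cut $H=H(N+k,N-k)$. If $k>0$, then $\al_j\ge\be_N$ for $N<j\le N+k$, so $\phi_{-N,j}\ge1$ for these $j$. The case $k<0$ is symmetric. Hence $|k|\le\Phi_{H(N,N)}$.

For this cut, $\phi_{ij}\ge y_j/y_i$ whenever $i\in H$ and $j\notin H$. So $R_H\le\Phi_Hy_i$ for every $i\in H$. If $|k|\le\ell$ and $n=N+k$, then also
$$
\al_n=(1+\tfrac12\phi_{n,n+1})(\al_n-\al_{n+1})\le(1+\Phi_H)(\al_n-\al_{n+1}),
$$
and similarly for $\be_{N-k}$. Thus $R_H\le\Phi_H(1+\Phi_H)G_H$.

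By Proposition \ref{flux}(i) and Markov's inequality, it follows that
$$
\Q(\mathcal A)\le\frac{\de(0)+ct_0}\ell+\sum_H\Q\Big(\mathcal A\cap\Big\{\Phi_H(1+\Phi_H)\frac{G_H}{R_H}\ge1\Big\}\Big),
$$
where the sum is over the $2\ell+1$ deterministic cuts $H(N+k,N-k)$ with $|k|\le\ell$. For these cuts $\Phi_H$ is bounded in $L^1(\Q)$, so each summand tends to $0$ as $N\to\infty$, by Lemma \ref{small}. Letting $\ell\to\infty$ gives $\Q(\mathcal A)=0$ for every $\theta>0$.
\end{proof}

\subsection{The initial moment}

If $\ga(0)$ or $\bar\ga(0)$ is positive, then $U^\pm$ may jump at $t=0$. The limits $U^\pm(0+)$ exist by Proposition \ref{balance}. The jumps $\Lambda^\pm=U^\pm(0+)-U^\pm(0)$ are nonnegative by Fatou's lemma.

\begin{proposition}\label{zero}
Almost surely, $\Lambda^+=(\ga(0)-\bar\ga(0))^+$.
\end{proposition}

\begin{proof}
Since $U^+-U^-=\de-\bar\de$ for $t>0$, we have $\Lambda^+-\Lambda^-=\ga(0)-\bar\ga(0)$. It remains to prove that $\min(\Lambda^+,\Lambda^-)=0$. Suppose, on the contrary, that $\mathbb P(\min\Lambda^\pm>2\theta)>2\theta$ for some $\theta>0$.

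Let $f(x)=x\chi(|x|/r)$ with $0<r\le1$. By \eqref{sde} and It\^o's formula, the locally finite sum $N_f=\sum y_i\chi(y_i/r)$ has the drift \eqref{drift2}, which equals \eqref{drift}. Here $|f'|\le C$, $|g|\le C/r$, and $|g'|\le C/r^2$. Therefore
$$
\E\sum_iy_i(t)\chi\big(y_i(t)/r\big)\le\sum_iy_i(0)+Ct/r^2.
$$
Take $r=\rho\sqrt t$ with $\rho$ fixed. For a fixed cut $H$, the part of the left-hand side with $i\in H$ tends to $\sum_{i\in H}y_i(0)$ as $t\to0$. Hence
$$
\limsup_{t\to0}\E\sum_{i\notin H}y_i(t)\one_{y_i(t)>r}\le\sum_{i\notin H}y_i(0)+C/\rho^2.
$$
The same holds for $\bar X$. Choose $H$ and $\rho$ so that the two right-hand sides add up to less than $\theta^2$.

We also have $U_H^\pm(0+)\ge\Lambda^\pm$, $u_i^+\le y_i$, and $u_i^-\le\bar y_i$. By Markov's inequality, for every small $t$ the following holds with probability at least $\theta$: the sums of $u_i^+$ and of $u_i^-$ over the indices with $\max(y_i,\bar y_i)\le r$ are both at least $\theta$. For two such indices $i\in\mathcal N$ and $j\in\mathcal P$, formula \eqref{J} gives $J_{ij}\ge u_j^+u_i^-/(2r^2)$. So $\E D(t)\ge\theta^3/(2\rho^2t)$ for almost all small $t$. This contradicts $\int D\,d\Q<\infty$.
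\end{proof}

\subsection{Proof of Theorems \ref{thmC} and \ref{thmB}}

By \eqref{U} and Proposition \ref{inflow}, we have $\E U^+(t)\le e^{-(t-s)}\E U^+(s)$ for $0<s<t$. Let $s\to0$, using $U^+\le\de$ and Proposition \ref{zero}. This proves Theorem \ref{thmC}.

If the parameters and the initial points of two solutions coincide, Theorem \ref{thmC} applied in both directions gives $y_i=\bar y_i$ for all $i$. Then $\de=\bar\de$ by Proposition \ref{flux}(ii). So pathwise uniqueness holds, and Proposition \ref{exist} provides a weak solution. The Yamada--Watanabe theorem, in the general form of \cite{Ku}, says that these two properties imply strong existence and uniqueness in law. The last claim of Theorem \ref{thmB} is contained in Propositions \ref{exist} and \ref{flux}(ii). \qed

\section{Remarks on collisions at the origin}\label{s7}

Equation \eqref{R} gives a dynamical meaning to Condition \ref{cond}: the number $c_{m-n}$ is the rate at which mass is supplied to the particles outside $H(n,m)$. These rates also decide whether a solution stays in $\Om^\circ$ at all positive times.

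\begin{proposition}
If $c_k\ge1$ for all $k\in\Z$, then almost surely $X_t\in\Om^\circ$ for all $t>0$. Otherwise, almost surely there are arbitrarily large times at which $X_t$ has only finitely many particles.
\end{proposition}

\begin{proof}
Suppose that $c_{m-n}<1$. By \eqref{R} and the one-dimensional comparison theorem \cite[IX.3]{RY}, $R_{H(n,m)}$ is dominated by a Laguerre diffusion with parameter $c_{m-n}$. That diffusion visits $0$ at arbitrarily large times.

Now let all $c_k\ge1$. Let $Y$ be one of the processes $y_i$ or $R_H$. It is positive at positive rational times, and $d\langle Y\rangle=2Y\,dt$. Almost surely, $Y$ has no zero $t>0$ near which its drift is at least $1-CY$ for some $C$. Indeed, between a nearby rational time and the next zero, the drift of $\log Y$ would be bounded below, and a continuous local martingale cannot tend to $-\infty$.

Suppose that at a time $t>0$ exactly $n<\infty$ of the $\al_i$ are nonzero. If $\be_m(t)>0$, then near $t$ we have $v_{n+1}\ge\si-1-2n+2m-o(1)$. For large $m$ this contradicts the previous paragraph, applied to $Y=\al_{n+1}$. So the number $m$ of nonzero $\be_i(t)$ is finite too. For $H=H(n,m)$ we then have $R_H(t)=0$ and $\Phi_H\le CR_H$ near $t$. By \eqref{R}, this is again a contradiction. The same argument applies with $\al$ and $\be$ exchanged, and Theorem \ref{thmB} completes the proof.
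\end{proof}

\begin{thebibliography}{DLMF}

\bibitem[AL1]{AL1} T. Assiotis and F. Li, \emph{Infinite-dimensional Dyson Brownian motion(s)}, arXiv:2609.26386.

\bibitem[AL2]{AL2} T. Assiotis and F. Li, \emph{On some stochastic evolutions on Laguerre--P\'olya functions}, arXiv:2611.08073.

\bibitem[AM]{AM} T. Assiotis and Z. S. Mirsajjadi, \emph{ISDE with logarithmic interaction and characteristic polynomials}, arXiv preprint, 2024.

\bibitem[BO06]{BO06} A. Borodin and G. Olshanski, \emph{Markov processes on partitions}, Probab. Theory Related Fields 135 (2006).

\bibitem[BO09]{BO09} A. Borodin and G. Olshanski, \emph{Infinite-dimensional diffusions as limits of random walks on partitions}, Probab. Theory Related Fields 144 (2009).

\bibitem[BO13]{BO13} A. Borodin and G. Olshanski, \emph{Markov dynamics on the Thoma cone: a model of time-dependent determinantal processes with infinitely many particles}, Electron. J. Probab. 18 (2013); arXiv:1303.2794.

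\bibitem[BOS]{BOS} A. Borodin, G. Olshanski, and E. Strahov, \emph{Giambelli compatible point processes}, Adv. Appl. Math. 37 (2006).

\bibitem[CR]{CR} A. L. Carey and S. N. M. Ruijsenaars, \emph{On fermion gauge groups, current algebras and Kac--Moody algebras}, Acta Appl. Math. 10 (1987).

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}.

\bibitem[EM]{EM} B. Eynard and M. L. Mehta, \emph{Matrices coupled in a chain. I. Eigenvalue correlations}, J. Phys. A 31 (1998).

\bibitem[GM]{GM} P. Graczyk and J. Ma{\l}ecki, \emph{Strong solutions of non-colliding particle systems}, Electron. J. Probab. 19 (2014).

\bibitem[GR]{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem[KR]{KR} V. G. Kac and A. K. Raina, \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

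\bibitem[KT]{KT} M. Katori and H. Tanemura, \emph{Non-equilibrium dynamics of Dyson's model with an infinite number of particles}, Comm. Math. Phys. 293 (2010).

\bibitem[K18]{K18} S. Korotkikh, \emph{Transition functions of diffusion processes with the Jack parameter on the Thoma simplex}, arXiv:1806.07454.

\bibitem[K24]{K24} S. Korotkikh, \emph{Dirichlet forms of diffusion processes on Thoma simplex}, arXiv:2408.03553.

\bibitem[Ku]{Ku} T. G. Kurtz, \emph{Weak and strong solutions of general stochastic models}, Electron. Commun. Probab. 19 (2014).

\bibitem[Li]{Li} T. M. Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. 4 (1976).

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mi]{Mi} Z. S. Mirsajjadi, \emph{Infinite-particle determinantal dynamics from Brownian motion on $\mathrm{GL}_N(\mathbb C)$}, arXiv:2609.35383.

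\bibitem[Ok]{Ok} A. Okounkov, \emph{$SL(2)$ and z-measures}, in: Random Matrix Models and Their Applications, MSRI Publ. 40, 2001.

\bibitem[O10]{O10} G. Olshanski, \emph{Laguerre and Meixner symmetric functions, and infinite-dimensional diffusion processes}, arXiv:1009.2037.

\bibitem[O12]{O12} G. Olshanski, \emph{Laguerre and Meixner orthogonal bases in the algebra of symmetric functions}, Int. Math. Res. Not. (2012); arXiv:1103.5848.

\bibitem[OT]{OT} H. Osada and H. Tanemura, \emph{Infinite-dimensional stochastic differential equations and tail $\sigma$-fields}, Probab. Theory Related Fields 177 (2020).

\bibitem[RY]{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem[Ts]{Ts} L.-C. Tsai, \emph{Infinite dimensional stochastic differential equations for Dyson's model}, Probab. Theory Related Fields 166 (2016).

\end{thebibliography}

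\end{document}
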